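\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\title{A Short Proof of Strong Accessibility of Coxeter Groups over Minimal Splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\addvspace{10pt}\noindent{\bf Proof:}}{
$\Box$\par\addvspace{10pt}}
\newcounter{examplenum}
\newenvironment{example}{\par\addvspace{12pt}\refstepcounter{examplenum}
\noindent{\bf Example \arabic{examplenum}.}}{\par\addvspace{12pt}}
\begin{document}
\maketitle

\begin{abstract}
A subgroup $H$ of a group $G$ is a {\it minimal splitting subgroup} if $G$
splits non-trivially over $H$, but over no subgroup $K$ for which $H\cap K$ has
finite index in $K$ and infinite index in $H$. Mihalik and Tschantz proved that
a finitely generated Coxeter group is strongly accessible over these subgroups.
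That is, starting from the one-vertex graph of groups, one can split a vertex
group non-trivially and compatibly over such a subgroup, and then reduce, only a
bounded number of times. We give a short proof, based on an Euler characteristic
that is preserved by reductions and increased by splittings. For a group with
$r$ Coxeter generators whose finite subgroups have order at most $N$, the bound
obtained is $(r-1)(2N-1)$. We also recover their description of the irreducible
decompositions.
\end{abstract}

\section{Introduction}

By a theorem of J. Stallings \cite{Stallings}, a finitely generated group with
at least two ends splits over a finite subgroup. C. T. C. Wall \cite{Wall} asked
whether repeated splitting of this kind must stop. P. Linnell \cite{Linnell}
showed that it does when the finite subgroups have bounded order, and
M. Dunwoody \cite{Dunwoody} when the group is finitely presented. M. Bestvina
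and M. Feighn \cite{BF} went on to bound the size of the reduced decompositions
of a finitely presented group over small subgroups. With arbitrary edge groups
there is no such bound, even for Coxeter groups \cite{MTVisual}. In \cite{MT},
M. Mihalik and S. Tschantz found a class of edge groups, not necessarily small,
over which Coxeter groups satisfy a strong form of accessibility. We recall
their definitions.

A {\it splitting subgroup} of a group $G$ is a subgroup $C$ such that $G$ is an
HNN-extension over $C$, or $G=A\ast_CB$ with $A\ne C\ne B$. These splittings are
called {\it non-trivial}. A subgroup $K$ is {\it smaller} than a subgroup $H$
when $[K:H\cap K]$ is finite and $[H:H\cap K]$ is infinite. A splitting subgroup
is {\it minimal} if no splitting subgroup is smaller than it, and $M(G)$ denotes
the set of minimal splitting subgroups. An {\it $M(G)$-decomposition} is a
finite graph of groups decomposition of $G$ with edge groups in $M(G)$.

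Call a sequence $\Lambda_1,\ldots,\Lambda_n$ of $M(G)$-decompositions a {\it
splitting sequence} if $\Lambda_1$ is a single vertex and each later term arises
from its predecessor as follows: one vertex is replaced by a non-trivial
compatible splitting of its group over a member of $M(G)$, and the result is
reduced. The group $G$ is {\it strongly accessible over minimal splittings} if
its splitting sequences have bounded length.

Throughout, $(W,S)$ is a Coxeter system with $S$ finite and non-empty. Thus $W$
has generators $S$ and relators $(st)^{m(s,t)}$ for $m(s,t)<\infty$, where
$m(s,s)=1$ and $m(s,t)=m(t,s)\geq 2$ for $s\ne t$. For $I\subset S$ the subgroup
$\langle I\rangle$ is called {\it special}, and its conjugates are called {\it
parabolic}. The group $\langle I\rangle$ is presented by $I$ and the relators
with $s,t\in I$ \cite[\S 5.5]{Humphreys}. By a theorem of Tits, every finite
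subgroup of $W$ is conjugate into a finite special subgroup
\cite[Theorem 4.5.3]{BB}. So there is a largest order of a finite subgroup of
$W$, and we denote it by $N$. We prove the main theorem of \cite{MT} in the
following form.

\begin{theorem}\label{Main}
Every splitting sequence $\Lambda_1,\ldots,\Lambda_n$ for $W$ satisfies
$$n-1\leq (|S|-1)(2N-1).$$
In particular, every finitely generated Coxeter group is strongly accessible
over minimal splittings.
\end{theorem}

An $M(W)$-decomposition is {\it irreducible} if none of its vertex groups splits
non-trivially and compatibly over a member of $M(W)$. A decomposition $\Psi$
{\it dominates} a decomposition $\Lambda$ if every vertex group of $\Psi$ is
conjugate into a vertex group of $\Lambda$. The second result of \cite{MT} comes
out of the same argument.

\begin{theorem}\label{Close}
Let $\Lambda$ be a reduced, irreducible $M(W)$-decomposition. Then its vertex
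and edge groups are parabolic. If $\Psi$ is a reduced $M(W)$-decomposition
dominating $\Lambda$, then $\Psi$ is irreducible, and conjugacy of vertex groups
defines a bijection between the vertices of $\Lambda$ and those of $\Psi$.
\end{theorem}

The only earlier proof of strong accessibility over minimal splittings that we
know is the one in \cite{MT}. It first determines the structure of the finite
index overgroups of special subgroups, using infinite geodesics and the deletion
condition. This yields a finite family $K(W,S)$ containing a conjugate of every
member of $M(W)$. An analysis of induced decompositions of vertex groups then
shows that in every splitting, some member of $K(W,S)$ is conjugate into one
factor but not into the other, and vice versa. The resulting bound is
$3^{|K(W,S)|}$, which is at least $3^{2^{|S|}}$.

We need neither the structure theorem, nor the finite family, nor the comparison
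of factors. Instead we give each member of $M(W)$ a weight between $1$ and
$2N-1$, and subtract the total weight of the vertex groups of a decomposition
from that of its edge groups. A one-edge computation shows that this number is
preserved by reductions and increased by non-trivial splittings. The last term
of a splitting sequence can be refined, and then reduced, to a decomposition
with fewer than $|S|$ edges, and theorem \ref{Main} follows.

Several ingredients are borrowed. Lemma \ref{Visual} is the visual decomposition
theorem of \cite{MTVisual}; we include its short proof and add a count of
vertices. The idea of refining a decomposition by letting its vertex groups act
on the tree of a visual decomposition comes from \cite{MTVisual} and
\cite[\S 4]{MT}. We carry it out with the standard blow-up construction
\cite[Proposition 2.2]{GL}. The complement used in proposition \ref{Index} is
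that of Lusztig \cite{Lusztig} and Howlett \cite{Howlett}. Our count is modeled
on the Euler characteristic of a graph of finite groups, and on Linnell's use of
the reciprocals of the orders of edge groups. Related uses of a bound on chains
of subgroups occur in M. Hill's work on acylindrical accessibility \cite{Hill},
where edges are weighted by lengths of chains of overgroups, and in
E. Fioravanti's \cite[Lemma 2.2]{Fioravanti}.

In \S 2 we review actions on trees and construct visual decompositions. In \S 3
we bound the index of a parabolic subgroup in a finite index overgroup. The
refinement and the weights are constructed in \S 4, and the two theorems are
proved in \S 5. The examples in \S 6 show that the bound must depend on both
$|S|$ and $N$.

\section{Graphs of Groups and Visual Decompositions}

We use basic Bass-Serre theory \cite{Serre}. A {\it $W$-tree} is a simplicial
tree on which $W$ acts without inversions, and $W_x$ denotes the stabilizer of a
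vertex or edge $x$. The tree is {\it minimal} if it has no proper invariant
subtree. A subgroup is {\it elliptic} if it fixes a vertex. Decompositions are
always finite. We write $T_\Lambda$ for the Bass-Serre tree of $\Lambda$, and we
identify decompositions that have the same $W$-tree, so vertex and edge groups
are defined up to conjugacy. The elliptic subgroups of $\Lambda$ are those of
$T_\Lambda$, namely the subgroups conjugate into a vertex group.

Being generated by involutions, $W$ does not map onto $\mathbb Z$. So the graph
underlying a decomposition of $W$ is a tree, and we may take the edge maps to be
inclusions of subgroups of $W$. Suppose an edge has group $C$ and its endpoints
have groups $A$ and $B$. To {\it collapse} the edge is to replace it and its
endpoints by one vertex with group $A\ast_CB$. In the Bass-Serre tree, this
shrinks each edge of one orbit to a point. If $\Lambda$ is obtained from
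$\Lambda'$ by collapsing edges, then $\Lambda'$ {\it refines} $\Lambda$.

A splitting $G=A\ast_CB$ of a vertex group is {\it compatible} if each incident
edge group is conjugate in $G$ into $A$ or $B$. Replacing a vertex by a
compatible splitting is the operation inverse to a collapse. A collapse with
$C=A$ or $C=B$ is a {\it reduction}, and a decomposition that admits no
reduction is {\it reduced}. A reduction creates no new vertex or edge group and
does not change the elliptic subgroups.

The following facts are standard.

\begin{lemma}\label{Trees}
1) In a $W$-tree, a subgroup with an elliptic subgroup of finite index is
elliptic. An elliptic subgroup fixes a vertex in each subtree that it preserves.

2) Every $W$-tree contains a minimal invariant subtree with finite quotient.
Every edge stabilizer of a minimal $W$-tree is a splitting subgroup.

3) If $\Lambda$ is reduced, then $T_\Lambda$ is minimal, and the vertex groups
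of $\Lambda$ represent each conjugacy class of maximal elliptic subgroups
exactly once.
\end{lemma}

\begin{proof}
1) A group with a finite orbit of vertices fixes the center of the finite
subtree spanned by that orbit, and so fixes a vertex. For the second statement,
take the vertex of the subtree nearest to a fixed vertex.

2) For a vertex $v$, the translates of the geodesics $[v,sv]$, $s\in S$, form an
invariant subtree with finitely many orbits of vertices and edges. An invariant
subtree with the fewest orbits is minimal. In a minimal tree, collapsing all
edge orbits but one gives a splitting $W=A\ast_CB$. If it were trivial, $W$
would fix a vertex of the collapsed tree, and the preimage of this vertex would
be a proper invariant subtree.

3) As $\Lambda$ is reduced, $W_v$ fixes no edge at $v$, and hence no vertex
other than $v$. So $v\mapsto W_v$ is an equivariant bijection from the vertices
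of $T_\Lambda$ to the maximal elliptic subgroups, and by 1) every invariant
subtree contains every vertex.
\end{proof}

\begin{lemma}\label{Visual}
Every decomposition $\Lambda$ of $W$ is dominated by a reduced decomposition
$\Psi$ with at most $|S|$ vertices, such that the vertex and edge groups of
$\Psi$ are special and each edge group of $\Psi$ fixes an edge of $T_\Lambda$.
\end{lemma}

We call such a $\Psi$ a {\it visual decomposition for} $\Lambda$.

\begin{proof}
If $m(s,t)<\infty$ (we allow $s=t$), then $\langle s,t\rangle$ is finite and
fixes a vertex of $T_\Lambda$. Choose a finite subtree $Y$ of $T_\Lambda$
containing one such vertex for each such pair. Label each vertex or edge $y$ of
$Y$ by $S_y=S\cap W_y$, and give it the group $\langle S_y\rangle$. For each
$s\in S$, the vertices and edges whose labels contain $s$ form a non-empty
subtree. So in the fundamental group of this tree of groups all copies of $s$
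are identified, and by the choice of $Y$ the relators supplied by the vertex
groups are exactly those of $W$. We therefore have a decomposition of $W$.
Reduce it to obtain $\Psi$. Only the bound on the number of vertices remains to
be checked.

Reductions preserve the property that each generator occupies a subtree. Choose
a root vertex of $\Psi$. Since $\Psi$ is reduced, the label of the root is
non-empty, and the label of any other vertex contains a generator missing from
the edge that leads toward the root. Thus every vertex is the point nearest the
root in the subtree of some generator. Each generator accounts for only one
vertex, so there are at most $|S|$ vertices.
\end{proof}

\section{Parabolic Subgroups}

We use three classical facts. Let $\ell$ denote word length with respect to $S$.

\begin{enumerate}
\item[(a)] A shortest word for an element of $\langle I\rangle$ has all its
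letters in $I$ \cite[\S 5.5]{Humphreys}.

\item[(b)] $W$ acts linearly on a real vector space $V$ with basis
$\{\alpha_s:s\in S\}$, so that $s\alpha_s=-\alpha_s$ and
$sv-v\in\mathbb R\alpha_s$ for all $v\in V$. Each {\it root} $w\alpha_s$ is
either {\it positive} (all coordinates $\geq 0$) or {\it negative} (all
coordinates $\leq 0$). It is negative if and only if $\ell(ws)<\ell(w)$
\cite[\S\S 5.3, 5.4]{Humphreys}.

\item[(c)] The intersection of two parabolic subgroups is parabolic. This is due
to Tits and Solomon; see \cite{Qi} for a proof in a few lines.
\end{enumerate}

\begin{proposition}\label{Index}
If a parabolic subgroup $P$ has finite index in a subgroup $H$ of $W$, then
$[H:P]\leq N$.
\end{proposition}

\begin{proof}
The intersection of the finitely many $H$-conjugates of $P$ is normal of finite
index in $H$, and it is parabolic by (c). Replacing $P$ by this subgroup and
conjugating, we may assume that $P=\langle I\rangle$ is special and normal in
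$H$. It suffices to find a complement $F$ to $P$ in $H$, for then $F$ is a
finite subgroup of $W$ of order $[H:P]$.

By (b), the span $V_I$ of $\{\alpha_s:s\in I\}$ is also the span of
$\{pv-v:p\in P,\ v\in V\}$. As $P$ is normal in $H$, the group $H$ preserves
$V_I$. So $H$ permutes $R\cup(-R)$, where $R$ is the set of positive roots in
$V_I$. Let $F=\{h\in H:hR=R\}$.

If $1\ne p\in P$, then by (a) there is $s\in I$ with $\ell(ps)<\ell(p)$, and
$p\alpha_s$ is negative. Hence $F\cap P=1$. If $h\in H$ is a shortest element of
$hP$, then $h\alpha_s$ is positive for all $s\in I$. Hence $hR\subset R$ and
$h(-R)\subset -R$, which forces $hR=R$. So $F$ meets every coset of $P$ in $H$.
\end{proof}

\section{Minimal Splittings}

The set $M(W)$ is closed under conjugation. Apart from this, we use minimality
only through the next lemma.

\begin{lemma}\label{Min}
If a splitting subgroup $D$ is contained in some $C\in M(W)$, then $[C:D]$ is
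finite and $D\in M(W)$.
\end{lemma}

\begin{proof}
If the index were infinite, $D$ would be smaller than $C$. Any subgroup smaller
than $D$ is also smaller than $C$, so $D$ is minimal.
\end{proof}

By lemma \ref{Trees}, the edge groups of a reduced decomposition are splitting
subgroups. So lemma \ref{Min} shows that {\it a visual decomposition for an
$M(W)$-decomposition is again an $M(W)$-decomposition}.

\begin{lemma}\label{Edge}
Suppose a reduced decomposition $\Psi$ dominates a reduced $M(W)$-decomposition
$\Lambda$. Then each edge stabilizer of $T_\Lambda$ contains an edge stabilizer
of $T_\Psi$ with finite index.
\end{lemma}

\begin{proof}
By domination there is an equivariant map $f$ from the vertices of $T_\Psi$ to
those of $T_\Lambda$. Extend $f$ by sending each edge to the geodesic between
the images of its endpoints. The image is an invariant subtree of the minimal
tree $T_\Lambda$, so each edge $e$ of $T_\Lambda$ lies in $f(d)$ for some edge
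$d$ of $T_\Psi$. The splitting subgroup $W_d$ fixes both ends of $f(d)$. Hence
$W_d\subset W_e$, and the index is finite by lemma \ref{Min}.
\end{proof}

\begin{proposition}\label{Refine}
Suppose $\Lambda$ and $\Psi$ are reduced $M(W)$-decompositions and $\Psi$
dominates $\Lambda$. Then $\Lambda$ is refined by an $M(W)$-decomposition
$\widehat\Lambda$ that has the same elliptic subgroups as $\Psi$.
\end{proposition}

\begin{proof}
Write $T=T_\Lambda$ and $X=T_\Psi$. By lemmas \ref{Edge} and \ref{Trees}, the
stabilizer of each edge $e$ of $T$ fixes a vertex $x_e$ of $X$. Choosing $x_e$
for one edge in each orbit and translating, we arrange that $x_{we}=wx_e$ for
all $w\in W$.

Take a copy $\{v\}\times X$ of $X$ for each vertex $v$ of $T$. For each edge $e$
of $T$, with endpoints $u$ and $v$, join $(u,x_e)$ to $(v,x_e)$ by an edge.
Shrinking each copy of $X$ to a point returns $T$, so the resulting graph $Z$ is
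a tree. The diagonal action makes it a $W$-tree. The vertex $(v,x)$ has
stabilizer $W_v\cap W_x$, and each $W_x$ lies in some $W_v$. Hence $Z$ and $X$
have the same elliptic subgroups.

Let $\widehat T$ be a minimal invariant subtree of $Z$, and $\widehat\Lambda$
the corresponding decomposition. By lemma \ref{Trees}, $\widehat T$ has the same
elliptic subgroups as $Z$, and its edge stabilizers are splitting subgroups.
Each of these fixes an edge of $T$ or of $X$, and so belongs to $M(W)$ by lemma
\ref{Min}. Finally, $\widehat T$ projects onto the minimal tree $T$, and it
meets each copy of $X$ in a subtree. Collapsing the edges of these subtrees
turns $\widehat T$ into $T$, so $\widehat\Lambda$ refines $\Lambda$.
\end{proof}

We now define the weights. Let $C\in M(W)$. Lemma \ref{Edge}, applied to a
non-trivial splitting $W=A\ast_CB$ and a visual decomposition for it, shows that
$C$ has a parabolic subgroup $P$ of finite index. If $C$ has finite index in a
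subgroup $H$ of $W$, then $[H:C]\leq[H:P]\leq N$ by proposition \ref{Index}.
Hence
$$i(C)=\max\{[H:C]\ :\ C\leq H\leq W,\ [H:C]<\infty\}$$
is an integer between $1$ and $N$. Put $\omega(C)=2i(C)-1$ for $C\in M(W)$, and
$\omega(G)=0$ for every other subgroup $G$ of $W$. Conjugate subgroups have the
same weight, so for a decomposition $\Lambda$ we may define
$$c(\Lambda)=\sum_{\text{edges }e}\omega(\Lambda(e))
-\sum_{\text{vertices }v}\omega(\Lambda(v)),$$
where $\Lambda(e)$ and $\Lambda(v)$ are the edge and vertex groups.

\begin{lemma}\label{Count}
Suppose $\Lambda$ is obtained from an $M(W)$-decomposition $\Lambda'$ by
collapsing one edge. If the collapse is a reduction, then
$c(\Lambda')=c(\Lambda)$. Otherwise $c(\Lambda')\geq c(\Lambda)+1$.
\end{lemma}

\begin{proof}
Let $G=A\ast_CB$ be the vertex group produced by the collapse. Then
$$c(\Lambda')-c(\Lambda)=\omega(C)-\omega(A)-\omega(B)+\omega(G).$$
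If $C=A$, then $G=B$ and this is zero. The same holds if $C=B$.

Suppose $A\ne C\ne B$. We claim that $\omega(A)\leq i(C)-1$. This is clear if
$A\notin M(W)$. If $A\in M(W)$, then $2\leq[A:C]<\infty$ by lemma \ref{Min}, so
$i(C)\geq 2i(A)=\omega(A)+1$. In the same way $\omega(B)\leq i(C)-1$. Therefore
$$c(\Lambda')-c(\Lambda)\geq(2i(C)-1)-2(i(C)-1)=1,$$
as required.
\end{proof}

\section{Accessibility}

The two proofs in this section are independent of each other.

\medskip

\noindent{\bf Theorem \ref{Close}} {\it Let $\Lambda$ be a reduced, irreducible
$M(W)$-decomposition. Then its vertex and edge groups are parabolic. If $\Psi$
is a reduced $M(W)$-decomposition dominating $\Lambda$, then $\Psi$ is
irreducible, and conjugacy of vertex groups defines a bijection between the
vertices of $\Lambda$ and those of $\Psi$.}

\begin{proof}
Given $\Psi$, take $\widehat\Lambda$ as in proposition \ref{Refine}, and call an
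edge of $\widehat\Lambda$ {\it new} if it is collapsed in passing to $\Lambda$.
Perform reductions along new edges for as long as possible. If a new edge
remained, its group would be proper in both endpoint groups, and would stay so
when the other new edges are collapsed. This would give a non-trivial compatible
splitting of a vertex group of $\Lambda$ over a member of $M(W)$. So
$\widehat\Lambda$ reduces to $\Lambda$, and $\Psi$ has the same elliptic
subgroups as $\Lambda$. Part 3) of lemma \ref{Trees} gives the bijection.

Suppose a vertex group $G$ of $\Psi$ splits non-trivially and compatibly over a
member of $M(W)$. Splitting and reducing gives a reduced $M(W)$-decomposition
$\Psi'$, dominating $\Lambda$, in which $G$ is not elliptic. This is impossible,
since the first paragraph applies to $\Psi'$ as well as to $\Psi$. So $\Psi$ is
irreducible.

Taking $\Psi$ to be a visual decomposition for $\Lambda$ shows that the vertex
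groups of $\Lambda$ are parabolic. Each edge group is the intersection of its
endpoint groups, and so is parabolic by (c).
\end{proof}

\noindent{\bf Theorem \ref{Main}} {\it Every splitting sequence
$\Lambda_1,\ldots,\Lambda_n$ for $W$ satisfies $n-1\leq(|S|-1)(2N-1)$.}

\begin{proof}
Since $W\notin M(W)$, we have $c(\Lambda_1)=0$. By lemma \ref{Count}, each
splitting raises $c$ by at least $1$ and the reductions that follow leave it
unchanged. So $c(\Lambda_n)\geq n-1$.

Let $\Psi$ be a visual decomposition for $\Lambda_n$. Let $\widehat\Lambda$ be
the refinement of $\Lambda_n$ given by proposition \ref{Refine}, and reduce
$\widehat\Lambda$ to obtain $\Delta$. The reduced decompositions $\Delta$ and
$\Psi$ have the same elliptic subgroups, so by lemma \ref{Trees} they have the
same number of vertices. Hence $\Delta$ is a tree with at most $|S|-1$ edges.
All weights lie between $0$ and $2N-1$, and lemma \ref{Count} gives
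$$n-1\leq c(\Lambda_n)\leq c(\widehat\Lambda)=c(\Delta)\leq(|S|-1)(2N-1).$$
This proves the theorem.
\end{proof}

\section{Examples and Closing Questions}

In both examples the edge groups are finite. A finite splitting subgroup is
minimal, because no subgroup is smaller than a finite one.

\begin{example}
Let $W=\langle s_1\rangle\ast\cdots\ast\langle s_r\rangle$ with $r\geq 2$, so
that $N=2$. After $r-2$ splittings we can reach
$$\langle s_1,s_2\rangle\ast_{\langle s_2\rangle}\langle s_2,s_3\rangle
\ast_{\langle s_3\rangle}\cdots\ast_{\langle s_{r-1}\rangle}
\langle s_{r-1},s_r\rangle.$$
Each of these $r-1$ vertex groups can then be split over the trivial group. This
makes $2r-3$ steps, against the bound $3r-3$ of theorem \ref{Main}.
\end{example}

\begin{example}\label{Chain}
Let $A=\mathbb Z_2$ and $G=A\ast B$, where $B$ has a strictly increasing chain
$1=F_0<F_1<\cdots<F_k$ of finite proper subgroups. Let $\Delta_j$ be the
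decomposition $(A\ast F_j)\ast_{F_j}B$ of $G$. For $j\geq 1$ the splitting
$$A\ast F_j=(A\ast F_{j-1})\ast_{F_{j-1}}F_j$$
is non-trivial and compatible with $\Delta_j$, and the result reduces to
$\Delta_{j-1}$. So the one-vertex decomposition followed by
$\Delta_k,\ldots,\Delta_0$ is a splitting sequence with $k+1$ steps. (Compare
the example over cyclic subgroups in \cite[p.~450]{BF}.)

If $B$ is dihedral of order $2^{k+1}$ with $k\geq 1$, then $G$ is a Coxeter
group on three generators. So no bound in theorem \ref{Main} can depend on $|S|$
alone.

If $B$ is Thompson's group $V$, which is finitely presented \cite{CFP} and
contains every finite group, then $k$ can be arbitrarily large in the single
group $G$. So a finitely presented group need not be strongly accessible over
finitely generated minimal splitting subgroups. This answers the strong form of
question 3 of \cite{MT} in the negative. There is no conflict with
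\cite{Dunwoody} or \cite{BF}, since each of these sequences is finite and each
$\Delta_j$ has only one edge.
\end{example}

Two questions are not settled here.

\begin{enumerate}
\item Example \ref{Chain} gives $\log_2N$ steps when $|S|=3$. Can the factor
$2N-1$ in theorem \ref{Main} be replaced by a constant multiple of $\log N$?

\item The other form of question 3 of \cite{MT} asks whether a finitely
presented group has a bound on the number of edges in its reduced decompositions
over finitely generated minimal splitting subgroups. Can this be proved without
an analogue of proposition \ref{Index}?
\end{enumerate}

\end{document}
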